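# Sharp Rates of Convergence for Large Atomic Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast Nash equilibria of atomic congestion games with many small players approach their nonatomic limits. Cominetti, Scarsini, Schröder, and Stier-Moses proved convergence for small weights $w$ and for small participation probabilities $u$. They also gave square-root error bounds for costs whose derivatives are bounded away from zero. We find the optimal worst-case rates without that hypothesis. For weighted games and every continuous nondecreasing cost, the error in the equilibrium costs has the order of the modulus of continuity plus the error of a Bernstein polynomial. For smooth costs with positive derivatives, expected loads converge at rate $w$. For Bernoulli games, the joint law of all flows converges in total variation at rate $u^{1/p}$, where the integer $p$ is read off the costs and equals 1 in all cases where a rate was known. For regular limits, every equilibrium has an error of exact order $\sum_i u_i^2$. The best constant for $m$ resources is $m^{(1/2+o(1))m}$, and it is polynomial in single-origin networks.

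## 1. Introduction

Wardrop's model [20] treats traffic as a continuous flow and is routinely used in place of games with many indivisible players. Cominetti, Scarsini, Schröder, and Stier-Moses [5] justified this practice in two regimes. In a *weighted* game whose largest weight $w$ vanishes, the random equilibrium flows approach the set of Wardrop equilibria. In a *Bernoulli* game, players have unit weight and are present with probability at most $u$. As $u$ vanishes, the flows approach independent Poisson variables whose means form a Wardrop equilibrium for modified costs.

The same paper bounds the error on each resource by a multiple of $\sqrt w$ or $\sqrt u$ [5, Theorems 5 and 6]. These bounds need all cost derivatives to be bounded away from zero. This excludes constant costs, and in weighted games it also excludes the standard BPR functions $a+bx^4$. Their tightness, and the dependence of the error on the parameters, were left open.

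A small game shows that the answer depends on the costs. Take three links with
$$c_1(x)=1+x^p,\qquad c_2(x)=x,\qquad c_3(x)=1 .$$
Type I chooses link 1 or 2, and type II chooses link 2 or 3. Each type has $n\ge2$ players of weight $w=1/n$. In the Wardrop equilibrium type I takes link 2, type II takes link 3, and link 1 is empty.

Now move $j=\lfloor n^{1-1/p}\rfloor$ players of type I to link 1 and $j$ players of type II to link 2. Those on link 1 pay $1+(j/n)^p\le 1+w$, and would pay $1+w$ on link 2. All others pay 1 and cannot do better. This is a Nash equilibrium in which link 1 carries at least $w^{1/p}/2$. Nevertheless, every *cost* is within $w$ of its Wardrop value. We show that such a bound on costs holds in every congestion game, and we derive the rates for flows from it.

### 1.1. Our Contribution

Our tool is a stability theorem: at an $\varepsilon$-approximate Wardrop equilibrium, each resource cost is within $\chi\varepsilon$ of its equilibrium value, where $\chi$ depends only on the strategy sets. It leads to the following results.

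(a) A bound for weighted games that holds for all continuous nondecreasing costs and is optimal, up to a structural constant, for each cost function separately (Theorem 2).

(b) The rate $w$ for expected loads under the hypotheses of [5], with the optimal dependence on the least slope, and also for BPR costs. For general polynomials of degree $p$ the optimal rate is $w^{1/p}$ (Corollary 1).

(c) The optimal exponent for the joint law of the flows in Bernoulli games, and a lower bound valid for every equilibrium (Theorem 3). Under the hypotheses of [5], the rate improves from $\sqrt u$ to $u$.

(d) The growth of the best constant with the number of resources (Theorem 4). We also show that the square-root bound of [5] for weighted games is tight when the strategy sets may vary.

(e) Rates for the price of anarchy and the price of stability (Theorem 5).

### 1.2. Related Literature

Limits of splittable games go back to Haurie and Marcotte [9], and Harks [8] gives proximity bounds for splittable polymatroid games. For unsplittable games, the best rates known to us are those of [5]. Koessler, Scarsini, and Tomala [13] study limits of correlated equilibria. Wu, Möhring, Ren, and Xu [21] bound the price of anarchy under growing demand. For polynomial costs of equal degree, their bounds involve the powers $1/2$ (pure) and $1/6$ (mixed) of the relative weight.

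Kleer and Schäfer [11] and Cheng and Jiang [4] compare the social costs of approximate and exact Wardrop equilibria. They obtain bounds that depend on the size of the network, square-root bounds that do not, and linear bounds for series-parallel networks. Linear error bounds and Lipschitz sensitivity under strong convexity or strong monotonicity are classical; see Luo and Tseng [15] and Yen [22]. Their constants depend on the costs.

Our proof of stability uses Rockafellar's conformal decomposition [18], in the manner of the proximity theorems of Cook et al. [6] and Hochbaum and Shanthikumar [10]; see [7] for a survey. The probabilistic steps use Le Cam's coupling [14] and Lindeberg's replacement method. The order $\sum_i u_i^2$ is the classical one for Poisson approximation [2].

### 1.3. Organization of the Paper

Section 2 sets up the models and Section 3 proves the stability theorem. Sections 4 and 5 treat weighted and Bernoulli games. Section 6 examines the constants, Section 7 the inefficiency of equilibria, and Section 8 concludes. Appendix A proves three auxiliary lemmas.

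## 2. Congestion Games: Definitions and Notations

There are $m$ resources and finitely many types. Type $t$ has a nonempty set $\mathcal S_t$ of strategies, each a subset of the resources. Strategies of different types are regarded as distinct. Let $A$ and $T$ be the 0–1 matrices whose column $s$ records the resources and the type of strategy $s$. A *flow* $y\ge0$ has *loads* $x=Ay$ and *demands* $Ty$.

Costs are nonnegative and nondecreasing. A number $D>0$ bounds the total demand in all games being compared.

### 2.1. Nonatomic Congestion Games

Here each $c_e$ is continuous on $[0,D]$. For $s\in\mathcal S_t$ put
$$C_s(x)=\sum_{e\in s}c_e(x_e),\qquad r_s(x)=C_s(x)-\min_{s'\in\mathcal S_t}C_{s'}(x).$$
A flow is an *$\varepsilon$-equilibrium* if $r_s(x)\le\varepsilon$ whenever $y_s>0$. It is a *Wardrop equilibrium* if this holds with $\varepsilon=0$.

The set $\mathsf{WE}(d)$ of Wardrop equilibria with demands $d$ is nonempty and compact, and the costs $\hat c_e=c_e(\hat x_e)$ are the same at all its points [3]. A strategy is *tight* if $r_s(\hat x)=0$.

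### 2.2. Weighted Congestion Games

Player $i$ has a type and a weight $w_i\le w\le D$. She draws her strategy $S_i$ from a distribution $\sigma_i$, independently of the others. The random flows and loads are $Y_s=\sum_iw_i\mathbf 1_{\{S_i=s\}}$ and $X=AY$. Her expected cost for using resource $e$ is
$$c_{i,e}=\mathsf E\,c_e\Big(w_i+\sum_{j\ne i}w_j\mathbf 1_{\{e\in S_j\}}\Big).$$
A profile is an *equilibrium* if each $\sigma_i$ is supported on strategies that minimize $\sum_{e\in s}c_{i,e}$. The limit game is the nonatomic game with the same costs.

### 2.3. Bernoulli Congestion Games

Player $i$ has unit weight and is present when $U_i=1$, where the $U_i\sim\mathsf{Bernoulli}(u_i)$ are independent of each other and of the strategies. Now $Y_s=\sum_iU_i\mathbf 1_{\{S_i=s\}}$, costs are defined on the positive integers, and
$$c_{i,e}=\mathsf E\,c_e\Big(1+\sum_{j\ne i}U_j\mathbf 1_{\{e\in S_j\}}\Big).$$
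Equilibria are defined as before. Write $u=\max_iu_i$ and $v=\sum_iu_i^2$, so that $v\le Du$.

The limit game has costs $\breve c_e(x)=\mathsf E\,c_e(1+P_x)$, where $P_x\sim\mathsf{Poisson}(x)$. In this regime the notation of Section 2.1 refers to $\breve c_e$. We assume
$$H:=\max_e\sum_{k\ge0}c_e(k+3)\frac{D^k}{k!}<\infty .$$
This is the integrability condition of the convergence theorem in [5], in an equivalent form. It holds as soon as each $\breve c_e$ is finite at some point beyond $D$.

### 2.4. Conventions

In both atomic models, $y=\mathsf EY$ and $x=\mathsf EX$. The atomic game has expected demands $d'=Ty$, and the limit game has demands $d$. We let $\hat y$ be a point of $\mathsf{WE}(d)$ nearest to $y$ in $\ell_1$, and $\hat x=A\hat y$. The letter $K$ denotes positive constants that depend only on the strategy sets, the costs, $D$, and $d$.

Suppose that player $i$ uses $s$ with positive probability in an equilibrium, and that each $c_{i,e}$ is within $\eta_e$ of the limit game's cost at $x_e$. Resources common to two strategies cancel when the strategies are compared, so
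$$r_s(x)\le\sum_e\eta_e. \tag{1}$$

## 3. Stability of Wardrop Equilibria

Consider the linear space $\mathcal V$ of all vectors $(g,Ag,Tg)$. A *circuit* is a nonzero element of $\mathcal V$ with inclusion-minimal support, scaled so that the entries of $g$ are coprime integers. We identify it with $g$ and call it *balanced* if $Tg=0$. There are finitely many circuits. Let
$$\chi=\max\{\|g\|_1: g\text{ is a circuit}\}.$$

**Lemma 1.** *For all strategy sets, $\chi\le2(m+1)^{(m+1)/2}$.*

*Proof.* See Appendix A. ∎

Every element of $\mathcal V$ is a positive combination of circuits that *conform* to it [18]. This means that each nonzero coordinate of each circuit has the sign of the same coordinate of the given element.

Two more quantities convert costs into flows. Let $\gamma$ be the least positive value of $\langle\hat c,Ag\rangle$ over balanced circuits, or $\infty$ if there is none. Let $I_e=\{\xi\in[0,D]:c_e(\xi)=\hat c_e\}$ and
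$$\rho_e(\eta)=\max\{\operatorname{dist}(\xi,I_e):\ \xi\in[0,D],\ |c_e(\xi)-\hat c_e|\le\eta\}.$$
By compactness, $\rho_e(\eta)\to0$ as $\eta\to0$. For a constant cost, $\rho_e\equiv0$.

**Theorem 1.** *Let $y$ be an $\varepsilon$-equilibrium with demands $d'$.*

*(a) If $d'=d$, then $|c_e(x_e)-\hat c_e|\le\chi\varepsilon$ for every $e$.*

*(b) If $\chi\varepsilon<\gamma$, or if all costs are strictly increasing, then*
$$\|y-\hat y\|_1\le\chi\Big(\|d'-d\|_1+\sum_{e:\,x_e\ne\hat x_e}\rho_e(\chi\varepsilon)\Big).\tag{2}$$

*(c) If $\chi\varepsilon<\gamma$ and all costs are positive and strictly increasing, then the sum in (2) may be restricted to resources with $\hat x_e>0$.*

*Proof.* Decompose $(y-\hat y,\,x-\hat x,\,d'-d)$ into conforming circuits $g^k$ with coefficients $\lambda_k>0$. Let $g$ be a balanced circuit among them and put $h=Ag$.

If $g_s>0$, then $y_s>0$ and so $r_s(x)\le\varepsilon$. If $g_s<0$, then $\hat y_s>0$ and so $r_s(\hat x)=0$. Since $Tg=0$,
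$$\langle c(x),h\rangle=\sum_sg_sr_s(x)\le\chi\varepsilon,\qquad\langle\hat c,h\rangle=\sum_sg_sr_s(\hat x)\ge0.\tag{3}$$
By conformity and monotonicity, every term $(c_e(x_e)-\hat c_e)h_e$ is nonnegative. By (3), these terms sum to at most $\chi\varepsilon$. As $h$ is integral,
$$|c_e(x_e)-\hat c_e|\le\chi\varepsilon\quad\text{whenever }h_e\neq0,\qquad\text{and}\qquad 0\le\langle\hat c,h\rangle\le\chi\varepsilon.\tag{4}$$

(a) If $d'=d$, all the $g^k$ are balanced. Each resource with $x_e\ne\hat x_e$ lies in the support of some $Ag^k$, so (4) applies.

(b) We claim that each balanced circuit $g$ of the decomposition has a resource $e$ with
$$h_e\ne0\quad\text{and}\quad|x_e-\hat x_e|=\operatorname{dist}(x_e,I_e).\tag{5}$$

Suppose first that $\langle\hat c,h\rangle=0$. By (3), every $s$ with $g_s>0$ is tight. For small $\lambda>0$, the vector $\hat y+\lambda g$ is therefore a flow with demands $d$ that uses only tight strategies. It is closer to $y$ than $\hat y$ is. If all its loads stayed in the intervals $I_e$, it would belong to $\mathsf{WE}(d)$, contrary to the choice of $\hat y$. Hence for some $e$, the load $\hat x_e$ is the endpoint of $I_e$ in the direction of $h_e\neq0$. This gives (5).

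If $\langle\hat c,h\rangle>0$, then $\chi\varepsilon\ge\gamma$ by (4), so all costs are strictly increasing. Then every $I_e$ is a single point, and any $e$ with $h_e\ne0$ satisfies (5). The claim is proved.

Assign each balanced circuit to a resource satisfying (5). By conformity and integrality, the coefficients of the circuits assigned to $e$ sum to at most $|x_e-\hat x_e|$. By (4) and (5), this is at most $\rho_e(\chi\varepsilon)$. Likewise, the coefficients of the unbalanced circuits sum to at most $\sum_k\lambda_k\|Tg^k\|_1=\|d'-d\|_1$. Since $\|y-\hat y\|_1\le\chi\sum_k\lambda_k$, we obtain (2).

(c) Here every balanced circuit of the decomposition has $h\ne0$ and $\langle\hat c,h\rangle=0$. As $\hat c>0$, some $h_e$ is negative, and then $\hat x_e>x_e\ge0$. Assign the circuit to this resource. ∎

**Remark 1.** If $c_e$ is strictly increasing and has a positive derivative at $\hat x_e$, then $\rho_e(\eta)\le K\eta$. Indeed, its difference quotient at $\hat x_e$ extends to a positive continuous function on $[0,D]$. Also, $\|y-\hat y\|_1\le2D$ always holds. Thus in bounds with an unspecified constant $K$, the case $\chi\varepsilon\ge\gamma$ is covered by enlarging $K$.

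## 4. Convergence of Weighted Congestion Games

Let $n=\lceil D/w\rceil$. For a cost $c$ on $[0,D]$, consider its modulus of continuity and its Bernstein polynomial,
$$\omega(c,w)=\max_{0\le\xi\le D-w}\big(c(\xi+w)-c(\xi)\big),\qquad B_nc(\xi)=\mathsf E\,c(DN/n),$$
where $N\sim\mathsf{Binomial}(n,\xi/D)$. Put
$$\Omega(c,w)=\omega(c,w)+\|B_nc-c\|_\infty .$$
The first term reflects a player's own weight, and the second reflects randomization. Both vanish as $w\to0$. We have $\Omega=O(w)$ for costs with a Lipschitz derivative. For Lipschitz costs $\Omega=O(\sqrt w)$, and this order is attained at a kink.

**Lemma 2.** *There is an absolute constant $C_0$ such that, for every strategy profile and all $i$ and $e$,*
$$\mathsf{Var}\,X_e\le\frac wD\,x_e(D-x_e),\qquad|c_{i,e}-c_e(x_e)|\le C_0\,\Omega(c_e,w).$$
*If $c_e'\le c'_{\max}$ and $c_e'$ is $L$-Lipschitz, the last bound can be replaced by $(c'_{\max}+LD/8)\,w$.*

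*Proof.* See Appendix A. ∎

**Theorem 2.** *(a) In every equilibrium of a weighted game, $y$ is an $\varepsilon$-equilibrium with $\varepsilon=C_0\sum_e\Omega(c_e,w)$, so Theorem 1 applies. In particular, if $d'=d$, then*
$$\max_e|c_e(x_e)-\hat c_e|\le C_0\,\chi\sum_e\Omega(c_e,w).$$

*(b) Let $c$ be any continuous nondecreasing cost on $[0,D]$, and let $0<w\le D$. There is a game on two parallel links, with cost $c$ on the first and a constant cost on the second, that has an equilibrium with*
$$|c(x_1)-\hat c_1|\ge\Omega(c,w)/3.$$
*Its weights are at most $w$, its total demand is at most $D$, and $d'=d$.*

*Proof.* Part (a) follows from Lemma 2, inequality (1), and Theorem 1. For (b) we give two games. In each, $b$ denotes the constant cost.

First, let $\xi$ attain $\omega(c,w)$ and take $b=c(\xi+w)$. Place players of total weight $\xi$ on link 1 and one player of weight $w$ on link 2. This is a pure equilibrium. Sending all the demand to link 1 is a Wardrop equilibrium, so $\hat c_1=b$ and the error is $\omega(c,w)$.

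Second, let $\xi$ attain $\|B_nc-c\|_\infty$. Let $n$ players of weight $D/n$ choose link 1 with probability $\xi/D$, and take $b=c_{i,1}$. Every player is indifferent, so this is an equilibrium, with $x_1=\xi$. Since $c(0)\le b\le c(D)$, we again have $\hat c_1=b$. Moreover, $0\le b-B_nc(\xi)\le\omega(c,w)$. The error is thus at least $\|B_nc-c\|_\infty-\omega(c,w)$.

Twice the first error plus the second is at least $\Omega(c,w)$, so one of them is at least $\Omega(c,w)/3$. ∎

The random flows satisfy $\mathsf E\|Y-y\|_2^2\le\sum_iw_i^2\le Dw$. Hence part (a) and inequality (2) give a quantitative form of [5, Theorem 1] with no added hypothesis. For the usual classes of costs they read as follows.

**Corollary 1.** *Consider any equilibrium of a weighted game.*

*(a) If $0<c'_{\min}\le c_e'\le c'_{\max}$, each $c_e'$ is $L$-Lipschitz, and $d'=d$, then*
$$\|x-\hat x\|_\infty\le\chi m\,\frac{c'_{\max}+LD/8}{c'_{\min}}\,w .$$

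*(b) If each $c_e$ is positive and $C^2$, with $c_e'>0$ on $(0,D]$, then $\|y-\hat y\|_1\le K(w+\|d'-d\|_1)$.*

*(c) If the costs are polynomials of degree at most $p$ with nonnegative coefficients, then $\|y-\hat y\|_1\le K(w^{1/p}+\|d'-d\|_1)$.*

*Proof.* In all three cases, Lemma 2 and (1) give $\varepsilon=m(c'_{\max}+LD/8)w$ for suitable $c'_{\max}$ and $L$. Part (a) follows from Theorem 1(a), and part (b) from Theorem 1(c) and Remark 1.

In (c), a nonconstant cost contains a monomial $\beta\xi^q$ with $\beta>0$ and $1\le q\le p$. Hence $|c_e(\xi)-c_e(\xi')|\ge\beta|\xi-\xi'|^q$, so $\rho_e(\eta)\le(\eta/\beta)^{1/q}$. Now apply Theorem 1(b). ∎

Part (b) covers all BPR costs with positive coefficients. The game in the introduction shows that (c) is optimal for every $p$.

Part (a) has the hypotheses of [5, Theorem 5]. Example 4 of that paper is a fixed network with affine costs and an error of order $w/c'_{\min}$, so (a) is optimal in both parameters. For the random loads, (a) and Lemma 2 give
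$$\|X_e-\hat x_e\|_{L^2}^2\le Dw/4+O(w^2).$$
The leading term is attained when identical players mix evenly between two identical links.

## 5. Convergence of Bernoulli Congestion Games

For a flow $z$, let $\Pi_z$ be the law of independent Poisson variables with means $z_s$. The laws $\Pi_z$ with $z\in\mathsf{WE}(d)$ describe the equilibria of Myerson's Poisson game [17]; see [5, Theorem 3]. We measure the error by
$$\delta=\inf_{z\in\mathsf{WE}(d)}d_{\mathrm{TV}}\big(\mathcal L(Y),\Pi_z\big).$$
Since $X=AY$, upper bounds on $\delta$ also apply to the joint law of the loads.

**Lemma 3.** *For every strategy profile, $|c_{i,e}-\breve c_e(x_e)|\le H(u_i+v)$. Moreover, $\breve c_e$ is $C^1$ on $[0,D]$, and $\breve c_e'>0$ on $(0,D]$ unless $c_e$ is constant.*

*Proof.* See Appendix A. ∎

A nonconstant resource thus has a unique equilibrium load, and only unused resources can be locally flat. For a nonconstant cost, let
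$$p_e=\min\{k\ge1:c_e(k+1)>c_e(1)\}.$$
Let $p$ be the largest $p_e$ among nonconstant resources with $\hat x_e=0$, and let $p=1$ if there are none.

Call the limit game *regular* if, at every Wardrop equilibrium, the columns of $\binom AT$ of the used strategies span the columns of all tight strategies. This holds, for example, if every equilibrium uses every tight strategy.

**Theorem 3.** *Consider any equilibrium of a Bernoulli game. Then $y$ is an $\varepsilon$-equilibrium of the limit costs with $\varepsilon=mH(1+D)u$, and the following hold.*

*(a) For all costs,*
$$K^{-1}\Big(\sum_iu_i^2+\|d'-d\|_1\Big)\le\delta\le K\big(u^{1/p}+\|d'-d\|_1\big).$$

*(b) If all costs are positive and nonconstant, then $\delta\le K(u+\|d'-d\|_1)$.*

*(c) If the limit game is regular, then $\delta\le K\big(\sum_iu_i^2+\|d'-d\|_1\big)$.*

*Proof.* The first assertion follows from Lemma 3 and (1).

Let player $i$ appear $N_i\sim\mathsf{Poisson}(u_i)$ times instead of $U_i$ times, each copy drawing its strategy independently from $\sigma_i$. The resulting flows have law $\Pi_y$. The variables can be coupled so that $\mathsf P(N_i\ne U_i)\le u_i^2$. Since also $d_{\mathrm{TV}}(\Pi_y,\Pi_{\hat y})\le\|y-\hat y\|_1$, we get
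$$\delta\le v+\|y-\hat y\|_1.\tag{6}$$

*Upper bounds in (a) and (b).* Constant resources have $\rho_e=0$. Nonconstant resources with $\hat x_e>0$ have $\rho_e(\eta)\le K\eta$, by Lemma 3 and Remark 1. For the remaining ones,
$$\breve c_e(\xi)-\breve c_e(0)\ge\big(c_e(p_e+1)-c_e(1)\big)\,\mathrm e^{-D}\frac{\xi^{p_e}}{p_e!},$$
so $\rho_e(\eta)\le K\eta^{1/p_e}$. Theorem 1(b) yields
$$\|y-\hat y\|_1\le K\big(u^{1/p}+\|d'-d\|_1\big).\tag{7}$$
Under the hypothesis of (b), Theorem 1(c) removes the resources with $\hat x_e=0$, so (7) holds with $u$ in place of $u^{1/p}$. In both cases we conclude by (6).

*Proof of (c).* By compactness, there is $\tau>0$ such that at every Wardrop equilibrium the strategies with flow at least $2\tau$ already span the tight ones. We may assume that $u+\|d'-d\|_1$ is small, because $v\ge u^2$ and $\delta\le1$.

By (7), the spanning strategies of $\hat y$ then have $y_s\ge\tau$. Moreover, $y$ uses only tight strategies. Indeed, it is an $O(u)$-equilibrium whose costs are close to $\hat c$.

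Let $y_s\ge\tau$. Since $\sum_iu_i\sigma_i(s)=y_s$ and $\sum_iu_i^2\sigma_i(s)\le v$, some player who uses $s$ has $u_i\le v/\tau$. Lemma 3 and (1), applied to this player, give $r_s(x)\le Kv$.

For fixed $x$, the excess $r_s(x)$ is a linear function of column $s$ of $\binom AT$. There are finitely many spanning sets, so $r_s(x)\le Kv$ for all tight $s$. Thus $y$ is a $Kv$-equilibrium.

Finally, by regularity, a resource with $\hat x_e=0$ lies in no tight strategy. It has $x_e=0$ and does not appear in (2). Hence $\|y-\hat y\|_1\le K(v+\|d'-d\|_1)$, and (6) gives (c).

*Lower bound in (a).* We may assume that $\delta\le\mathrm e^{-D}/2$, because $v+\|d'-d\|_1\le3D$. Fix a type $t$. Let $v_t=\sum u_i^2$ and $a_\theta=\prod(1-\theta u_i)$, both taken over the players of that type.

Apply the test function $(1-\theta)^{N}$, where $N=\sum_{s\in\mathcal S_t}Y_s$. It gives $|a_\theta-\mathrm e^{-\theta d_t}|\le\delta$ for $\theta\in\{\tfrac12,1\}$. Therefore $a_1\ge\mathrm e^{-D}/2$ and $a_{1/2}^2-a_1\le3\delta$.

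On the other hand, $(1-u_i/2)^2\ge(1-u_i)(1+u_i^2/4)$, so $a_{1/2}^2\ge a_1(1+v_t/4)$. It follows that $v_t\le24\,\mathrm e^D\delta$. Since $|a_1-\mathrm e^{-d_t'}|\le v_t$, we also have
$$\mathrm e^{-D}|d_t'-d_t|\le|\mathrm e^{-d'_t}-\mathrm e^{-d_t}|\le v_t+\delta .$$
Summing over the types completes the proof. ∎

The slope hypothesis of [5, Theorem 6] amounts to $c_e(2)>c_e(1)$ for all $e$, and it implies $p=1$. Whenever $p=1$ and the probabilities are equal, Theorem 3(a) shows that *every* equilibrium has an error of exact order $u+\|d'-d\|_1$. The exponent $1/p$ cannot be improved for any $p$.

**Example 1.** Take the three links and two types of the introduction, with
$$c_1(k)=2+\mathbf 1_{\{k>p\}},\qquad c_2(k)=k,\qquad c_3(k)=2.$$
Each type has $n\ge2$ players, present with probability $u=1/n$. The Wardrop equilibrium is as before, so $\hat x_1=0$ and the exponent in Theorem 3 is $1/p$.

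Let $j=\lfloor n^{1-1/p}\rfloor$. Starting from the Wardrop assignment, move $j$ players of type I to link 1 and $j+1$ players of type II to link 2. Each of the $n+1$ players on link 2 expects a cost of 2, and a newcomer would expect $2+u$. A player on link 1 expects at most $2+(j/n)^p\le2+u$. This is therefore an equilibrium, and
$$\delta\ge\mathsf P(X_1>0)\ge1-\mathrm e^{-j/n}\ge u^{1/p}/4 .$$

## 6. Dependence on the Strategy Sets

The bounds of [5] involve the strategy sets only through the size of the largest strategy, whereas ours involve $\chi$. This section shows that a linear rate requires such a constant. Throughout, $d'=d$.

Let $K_m$ be the supremum of $\max_e|c_e(x_e)-\hat c_e|/w$ over all equilibria of weighted games with $m$ resources and affine costs of slope at most 1.

**Theorem 4.** *As $m\to\infty$, $K_m=m^{(1/2+o(1))m}$.*

*Proof.* Lemma 2, inequality (1), and Theorem 1(a) give $K_m\le m\chi$. The upper bound then follows from Lemma 1.

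For the lower bound, let $k=m-1$. Alon and Vu [1] proved that there is an invertible $k\times k$ matrix $M$ with entries in $\{0,1\}$ whose inverse has an entry of absolute value $k^{(1/2+o(1))k}$. Permute the rows of $M$ so that this entry lies in the first column $\pi$ of $M^{-1}$. Then change the signs of some columns of $M$ so that $\pi\ge0$. We have $M\pi=(1,0,\dots,0)^\top$.

Resource $e\in\{1,\dots,k\}$ has cost $c_e(\xi)=\xi$ if $\pi_e>0$, and cost zero otherwise. Resource 0 has a constant cost $b$. Type $j\in\{1,\dots,k\}$ has the two strategies $s_j^\pm=\{e:M_{je}=\pm1\}$, with resource 0 added to $s_1^-$. When resources $1,\dots,k$ have costs $\lambda\pi$, all types $j\ge2$ are indifferent, and $C_{s_1^+}-C_{s_1^-}=\lambda-b$.

Let $z=w(M^\top)^{-1}\pi$. On each of $s_j^+$ and $s_j^-$, place players of weight $w$ with total weight at least $|z_j|$. Take $b$ large. For each $e$ with $\pi_e>0$, add players whose only strategy is $\{e\}$ so as to bring its load to $(b-w)\pi_e$.

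In this profile, only the players on $s_1^-$ are not on a cheapest strategy, and their excess is $w$. Since $(M\pi)_1>0$, the strategy $s_1^+$ contains a resource of slope 1. A player who moves there raises its cost by at least $w$. The profile is thus an equilibrium.

Moving the signed amount $z_j$ from $s_j^-$ to $s_j^+$, for every $j$, changes the loads by $M^\top z=w\pi$. The costs become $b\pi$, so the new flow is a Wardrop equilibrium. Hence $K_m\ge\max_e\pi_e$. ∎

In networks with a single origin the constant is small.

**Proposition 1.** *Consider a routing game on a directed graph with vertex set $V$, in which each type may use all simple paths from its origin to its destination. If all types share their origin, or all share their destination, then Theorem 1(a) holds with $|V|$ in place of $\chi$.*

*Proof.* By symmetry we may assume a common origin, from which all vertices are reachable. Let $\pi$ be the vector of shortest-path distances under the costs $c(x)$. The reduced cost $q_e=c_e(x_e)+\pi_{\mathrm{tail}(e)}-\pi_{\mathrm{head}(e)}$ is nonnegative, and it is at most $\varepsilon$ if $x_e>0$. The reduced costs $\hat q_e$ at $\hat x$ are nonnegative and vanish if $\hat x_e>0$.

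The circulation $x-\hat x$ is a positive combination of conforming signed cycles $h$, each with at most $|V|$ edges. For these,
$$\langle c(x),h\rangle=\langle q,h\rangle\le|V|\varepsilon,\qquad\langle\hat c,h\rangle=\langle\hat q,h\rangle\ge0 .$$
These inequalities replace (3), and the rest of the proof is unchanged. ∎

The next example settles the tightness of [5, Theorem 5] when the strategy sets may vary.

**Example 2.** Fix $k\ge1$, $w>0$, and $\beta$ with $1/\beta$ a positive integer. For each sign $\pm$, take resources $e_0^\pm,\dots,e_k^\pm$ and $f_0^\pm,\dots,f_{k-1}^\pm$. Call the subscript the *level*. Costs are affine, with slope $\beta$ at level $k$ and slope 1 elsewhere. Define
$$\ell_k=z_k=2^{k-1}w/\beta,\qquad \ell_j=2^{j-1}w,\quad z_j=2(z_{j+1}+\ell_j)\quad(j<k).$$

Write $(s\to s';z)$ for a type with strategies $s,s'$ and demand $z$. There is a base type $(\{e_0^-\}\to\{e_0^+\};z_0)$. For each $j<k$ there are the types
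$$(\{e_j^+\}\to\{f_j^+\};\,z_j/2),\qquad(\{e_j^+,f_j^+\}\to\{e_{j+1}^+\};\,z_{j+1}),$$
and their copies on the minus resources with the arrows reversed.

Let $\hat x$ be the loads when every type is at the tail of its arrow, and $x$ the loads when every type is at the head. The recursion gives $x_e-\hat x_e=\pm\ell_j$ for each resource of level $j$ and sign $\pm$.

Choose the intercepts so that a resource of level $j$ costs $2^jb$ at $\hat x$, with $b$ large enough that they are nonnegative. All types are then indifferent, so $\hat x$ is a Wardrop equilibrium. At $x$ the costs are $2^j(b\pm w/2)$. All types remain indifferent except the base type, whose excess is $w$.

The number $z_0=4^kw/(2\beta)+(4^k-1)w/3$ is a multiple of $w$. Give the base players weight $w$ and the others weights at most $w$. Then $x$ is a pure equilibrium.

Since $z_{j+1}\le z_j/2$, the total demand satisfies $D\le5z_0\le5\cdot4^kw/\beta$. The error at level $k$ is therefore
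$$\ell_k\ge\sqrt{Dw/(20\beta)} .$$
The bound of [5, Theorem 5] is at most $\frac52\sqrt{Dw/\beta}$ for this game. It is attained within a factor of 12, with only $O(\log(\beta D/w))$ resources.

**Remark 2.** Example 2 can be realized on a network with $O(k)$ vertices. Make the resources disjoint edges, give each type its own origin and destination, and attach these by edges of cost zero. Also join the head of $e_j^\pm$ to the tail of $f_j^\pm$ by an edge of cost zero. The only new paths let a type that chooses between $e_j^\pm$ and $f_j^\pm$ use both, which never helps. The cost error is $2^{k-1}w$. So in contrast with Proposition 1, the constant can be exponential in $|V|$ for multicommodity networks.

## 7. Convergence of the Inefficiency of Equilibria

The social cost of a profile is $\mathsf{ESC}(\sigma)=\mathsf E\sum_eX_ec_e(X_e)$, and its minimum is $\mathsf{Opt}$. In the limit game, the social cost is $\mathsf{SC}(x)=\sum_sy_sC_s(x)$. Its minimum is $\mathsf{Opt}^\infty$ and its equilibrium value is $\mathsf{Eq}^\infty$. The prices of anarchy and stability are the largest and smallest ratios of an equilibrium cost to the optimum.

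**Theorem 5.** *Let $d'=d$. Let $\varepsilon$ be as in Theorem 2 for weighted games, or as in Theorem 3 for Bernoulli games. Every equilibrium $\sigma$ satisfies*
$$|\mathsf{ESC}(\sigma)-\mathsf{Eq}^\infty|\le(m\chi+2)D\varepsilon,\qquad|\mathsf{Opt}-\mathsf{Opt}^\infty|\le D\varepsilon .$$
*If $\mathsf{Opt}^\infty>0$, both prices are therefore $\mathsf{Eq}^\infty/\mathsf{Opt}^\infty+O(\varepsilon)$ as $\varepsilon\to0$.*

*Proof.* For any profile, $\mathsf{ESC}(\sigma)=\sum_i\sum_ea_i\,\mathsf P(e\in S_i)\,c_{i,e}$, where $a_i$ is $w_i$ or $u_i$. By Lemma 2 or Lemma 3, this is within $D\varepsilon$ of $\mathsf{SC}(x)$. Every flow with demands $d$ is the expected flow of some profile, which gives the bound on the optima.

At an equilibrium, $\mathsf{SC}(x)$ is within $D\varepsilon$ of $\sum_td_t\min_{s\in\mathcal S_t}C_s(x)$. By Theorem 1(a), this sum is within $m\chi D\varepsilon$ of $\mathsf{Eq}^\infty$. ∎

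In particular, the rate is $O(u)$ in all Bernoulli games with $H<\infty$, and $O(w)$ in all weighted games with $C^2$ costs, even when the flows converge more slowly.

## 8. Conclusions and Perspectives

We have found the worst-case rates in both convergence theorems of [5]. Equilibrium costs converge as fast as the costs perceived by individual players approach the limit costs, up to a factor determined by the strategy sets. Flows converge more slowly only because of flat resources.

Two questions remain. First, for a nonregular limit game with $p>1$, the exponent $1/p$ is optimal in the worst case, but we do not determine the exponent of each individual game. Second, we have not treated games in which weights and participation probabilities both vary. There the limit cost of a resource depends on more than its mean load, and Theorem 1 does not apply.

## Appendix A. Auxiliary Proofs

**Proof of Lemma 1.** Let $g$ be a circuit with support $J$. By minimality, its multiples are the only vectors supported in $J$ that satisfy all the equations $(Ag)_e=0$ and $(Tg)_t=0$ that $g$ satisfies. Use each such type equation that meets $J$ to eliminate one coordinate. The remaining coordinates $z$ solve a system with at most $m$ rows, entries in $\{0,\pm1\}$, and a one-dimensional kernel.

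Keep $r\le m$ independent rows, so that $z$ has $r+1$ coordinates. The kernel is spanned by the vector $\tilde z$ of signed maximal minors. Its $\ell_1$ norm is the determinant obtained by appending a suitable row of signs. By Hadamard's inequality, $\|\tilde z\|_1\le(r+1)^{(r+1)/2}$.

Restoring the eliminated coordinates at most doubles the norm. It produces a nonzero integer vector proportional to $g$, and hence an integer multiple of $g$. ∎

**Proof of Lemma 2.** Drop the index $e$ from $c$, $X$, and $x$, and let $q_i=\mathsf P(e\in S_i)$. By the Cauchy–Schwarz inequality, $\sum_iw_iq_i^2\ge x^2/D$. Hence
$$\mathsf{Var}\,X\le w\sum_iw_iq_i(1-q_i)\le\frac wD\,\varphi(x),\qquad\text{where }\varphi(\xi)=\xi(D-\xi).$$
The load seen by player $i$ exceeds $X$ by at most $w$ and lies in $[0,D]$. Thus $0\le c_{i,e}-\mathsf E\,c(X)\le\omega(c,w)$.

If $c'$ is $L$-Lipschitz, Taylor's formula gives $|\mathsf E\,c(X)-c(x)|\le\frac L2\mathsf{Var}\,X\le LDw/8$. This proves the last assertion.

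In general we use the strong converse inequality of Totik [19] and Knoop and Zhou [12]. It states that there is an absolute constant $C_1$ such that, for all continuous $c$ and all $n\geq1$,
$$\inf_\psi\Big(\|c-\psi\|_\infty+\frac1n\|\varphi\psi''\|_\infty\Big)\le C_1\|B_nc-c\|_\infty.$$
The infimum is over continuous $\psi$ whose derivative is locally absolutely continuous on $(0,D)$.

We may assume that $0<x<D$, since otherwise $X=x$. For $\zeta$ strictly between $x$ and $\xi$, we have $|\xi-\zeta|/\varphi(\zeta)\le|\xi-x|/\varphi(x)$. The integral form of Taylor's formula therefore gives
$$|\psi(\xi)-\psi(x)-\psi'(x)(\xi-x)|\le\|\varphi\psi''\|_\infty\frac{(\xi-x)^2}{\varphi(x)} .$$
Set $\xi=X$, take expectations, and use $w/D\le2/n$. This yields
$$|\mathsf E\,c(X)-c(x)|\le2\|c-\psi\|_\infty+\frac2n\|\varphi\psi''\|_\infty .$$
Taking the infimum proves the lemma with $C_0=\max(1,2C_1)$. ∎

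**Proof of Lemma 3.** Let $f(k)=c_e(1+k)$, and let $\Delta$ be the forward difference operator. Since $f$ is nonnegative and nondecreasing, $|\Delta f(k)|$ and $|\Delta^2f(k)|$ are both at most $f(k+2)$.

Let $R$ be a sum of independent Bernoulli and Poisson variables with total mean at most $D$. Its generating function is dominated coefficientwise by $\mathrm e^{Dz}$, so $\mathsf Ef(R+2)\le H$.

Now suppose that $\mathsf ER+q\le D$, and put $\phi(\xi)=\mathsf Ef(R+P_\xi)$, with $P_\xi$ independent of $R$. Termwise differentiation gives
$$\phi'(\xi)=\mathsf E\,\Delta f(R+P_\xi),\qquad\phi''(\xi)=\mathsf E\,\Delta^2f(R+P_\xi).$$
Both are bounded by $H$ in absolute value on $[0,q]$.

Adding to $R$ an independent Bernoulli variable of mean $q$ gives the expectation $\phi(0)+q\phi'(0)$. Adding a Poisson variable of mean $q$ gives $\phi(q)$. These differ by at most $Hq^2/2$.

Replace the Bernoulli variables in $c_{i,e}$ by Poisson variables one at a time. The total change is at most $Hv/2$. Then add a Poisson variable of mean $u_i\mathsf P(e\in S_i)$, which changes the expectation by at most $Hu_i$. The result is $\breve c_e(x_e)$, and the stated bound follows.

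Finally, the case $R=0$ gives $\breve c_e'(\xi)=\mathsf E\,\Delta f(P_\xi)$. This is continuous on $[0,D]$, and it is positive for $\xi>0$ unless $f$ is constant. ∎

## References

[1] N. Alon and V. H. Vu. Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. *J. Combin. Theory Ser. A* 79 (1997), 133–160.

[2] A. D. Barbour and P. Hall. On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* 95 (1984), 473–480.

[3] M. Beckmann, C. B. McGuire, and C. B. Winsten. *Studies in the Economics of Transportation.* Yale University Press, 1956.

[4] Y. Cheng and T. Jiang. How much can approximate equilibria change the social cost of selfish routing? arXiv:2611.01234, 2026.

[5] R. Cominetti, M. Scarsini, M. Schröder, and N. Stier-Moses. Approximation and convergence of large atomic congestion games. *Math. Oper. Res.* 48 (2023), 784–811. arXiv:2001.02797.

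[6] W. Cook, A. M. H. Gerards, A. Schrijver, and É. Tardos. Sensitivity theorems in integer linear programming. *Math. Program.* 34 (1986), 251–264.

[7] F. Ekbatani, B. Natura, and L. A. Végh. Circuit imbalance measures and linear programming. arXiv:2108.03616, 2021.

[8] T. Harks. Uniqueness, proximity, and scaling in atomic splittable polymatroid congestion games. arXiv:2611.25757, 2026.

[9] A. Haurie and P. Marcotte. On the relationship between Nash–Cournot and Wardrop equilibria. *Networks* 15 (1985), 295–308.

[10] D. S. Hochbaum and J. G. Shanthikumar. Convex separable optimization is not much harder than linear optimization. *J. ACM* 37 (1990), 843–862.

[11] P. Kleer and G. Schäfer. Path deviations outperform approximate stability in heterogeneous congestion games. *Proc. SAGT*, 2017.

[12] H.-B. Knoop and X.-L. Zhou. The lower estimate for linear positive operators (II). *Results Math.* 25 (1994), 315–330.

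[13] F. Koessler, M. Scarsini, and T. Tomala. Correlated equilibria in large anonymous Bayesian games. arXiv:2107.06312, 2021.

[14] L. Le Cam. An approximation theorem for the Poisson binomial distribution. *Pacific J. Math.* 10 (1960), 1181–1197.

[15] Z.-Q. Luo and P. Tseng. On the linear convergence of descent methods for convex essentially smooth minimization. *SIAM J. Control Optim.* 30 (1992), 408–425.

[16] I. Milchtaich. Generic uniqueness of equilibrium in large crowding games. *Math. Oper. Res.* 25 (2000), 349–364.

[17] R. B. Myerson. Population uncertainty and Poisson games. *Internat. J. Game Theory* 27 (1998), 375–392.

[18] R. T. Rockafellar. The elementary vectors of a subspace of $R^N$. In *Combinatorial Mathematics and Its Applications*, University of North Carolina Press, 1969, 104–127.

[19] V. Totik. Approximation by Bernstein polynomials. *Amer. J. Math.* 116 (1994), 995–1018.

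[20] J. G. Wardrop. Some theoretical aspects of road traffic research. *Proc. Inst. Civil Engineers, Part II* 1 (1952), 325–378.

[21] Z. Wu, R. H. Möhring, C. Ren, and D. Xu. A convergence analysis of the price of anarchy in atomic congestion games. arXiv:2007.14769, 2020.

[22] N. D. Yen. Lipschitz continuity of solutions of variational inequalities with a parametric polyhedral constraint. *Math. Oper. Res.* 20 (1995), 695–708.
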